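\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Baire category and operator ranges in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berm\'udez and Kalton showed that if $T$ is a bounded operator on a
non-reflexive quotient $X$ of a von Neumann algebra, then for some
$\lambda\in\mathbb C$ the quotient of $X$ by the closure of the range of
$\lambda-T$ contains $\ell_\infty$. We give a short proof of this theorem,
and of its version for Grothendieck spaces, by applying Baire's theorem in
a dual unit ball.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem which arose in linear dynamics. The adjoint of
a topologically transitive operator has no eigenvalues, and T. Berm\'udez
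and N. J. Kalton \cite{BK} used this obstruction to show that there is no
such operator on $\ell_\infty$ or on $\mathcal L(\ell_2)$. Their main
theorem (\cite{BK} Theorem 2.11) says that if $T$ acts on a non-reflexive
quotient $X$ of a von Neumann algebra, then one of the spaces
$X/\overline{\mathcal R(\lambda-T)}$ contains $\ell_\infty$. They deduce it
from a result on Grothendieck spaces (\cite{BK} Theorem 2.9), in which the
conclusion is that one of these spaces is non-reflexive. We prove both
statements, as Theorems \ref{vN} and \ref{Groth}.

The proof in \cite{BK} has two halves. The first is a lower bound for the
operator induced on $X^{***}/X^*$. It is obtained by constructing vectors
and functionals in a simultaneous induction, and then passing to a quotient
of an L-embedded space. The second shows that a subspace of a Grothendieck
space with reflexive quotient is again a Grothendieck space. This requires
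an auxiliary Asplund space and a theorem of Hagler and Johnson \cite{HJ}.
Results of H. Pfitzner \cite{P} and H. P. Rosenthal \cite{R} then supply
the copy of $\ell_\infty$.

Here the induction is replaced by one application of Baire's theorem, which
deals with the kernel at the same time. We also work in the invariant
subspace $X^\perp$ of $X^{***}$, so that nothing has to be lifted from
$X^{***}/X^*$. The outcome is a sequence of approximate eigenvectors of
$T^*$ with no weak cluster point. Pfitzner's theorem and Rosenthal's lemma,
applied to this sequence, give $\ell_\infty$ directly. Thus the main theorem
needs nothing from the second half of the original argument. For the
Grothendieck version an elementary lemma takes the place of that half.

Let us indicate the sources of the ideas. G. Godefroy observed that a
non-zero $\xi\in V^{**}$ with $\|v+\xi\|=\|v\|+\|\xi\|$ for all $v\in V$ has
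no point of weak$^*$-continuity on the dual ball (see the closing remarks of
\cite{P2}). Lemma \ref{open} is a quantitative form of this, relative to a
reflexive subspace. Proposition \ref{baire} is our substitute for \cite{BK}
Theorem 2.5. It belongs to the theory of tauberian operators \cite{KW}, and
for $L_1(\mu)$ a lower bound of this kind is due to M. Gonz\'alez and
A. Mart\'{\i}nez-Abej\'on \cite{GM}. The use of Rosenthal's lemma to embed
$\ell_\infty$ comes from \cite{R}, and the triangular system in Lemma
\ref{subseq} is modelled on R. C. James's criterion for reflexivity. The
closest later work we know is that of A. B. Nasseri \cite{N}, who used
tauberian operators on $L_1(\mu)$ to prove that
$\partial\sigma(T)\subset\sigma_p(T^*)$ on Grothendieck $C(K)$-spaces.

All spaces are complex, subspaces are closed, and operators are bounded and
linear. We write $\mathcal N(T)$ and $\mathcal R(T)$ for the kernel and range
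of $T$, and $B_X$ for the closed unit ball of $X$. If $Z$ is a subspace of
$V$, we identify $Z^{**}$ with $Z^{\perp\perp}\subset V^{**}$. The space $V$
is {\it L-embedded} if some projection $\Pi$ of $V^{**}$ onto $V$ satisfies
$$\|\eta\|=\|\Pi\eta\|+\|\eta-\Pi\eta\|\qquad(\eta\in V^{**}).$$
Preduals of von Neumann algebras, and so duals of $C^*$-algebras, are
L-embedded (\cite{HWW} Example IV.1.1(b)). Finally, $X$ is a
{\it Grothendieck space} if weak$^*$-convergent sequences in $X^*$ converge
weakly.

\section{Main results}

The L-projection enters only through the following lemma.

\begin{Lem}\label{open}
Let $N$ be a reflexive subspace of an L-embedded space $V$, and give
$B=\{f\in B_{V^*}: f|_N=0\}$ the weak$^*$ topology. If $W$ is a non-empty
open subset of $B$, then
$$d(\xi,V)\le\sup_{f\in W}|\xi(f)|\qquad(\xi\in V^{**}).$$
\end{Lem}

\begin{proof}
Fix $f\in W$ and put $s=\xi-\Pi\xi$. Take $\psi\in B_{V^{***}}$ with
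$|\psi(s)|=\|s\|$. Changing its sign if necessary, we have
$|f(\Pi\xi)+\psi(s)|\ge\|s\|$. The functional
$$\varphi(\eta)=f(\Pi\eta)+\psi(\eta-\Pi\eta)\qquad(\eta\in V^{**})$$
has norm at most one and agrees with $f$ on $V$. In particular it vanishes
on $N$, which equals $N^{\perp\perp}$ by reflexivity. So $\varphi$ is in the
unit ball of $N^{\perp\perp\perp}=(N^\perp)^{**}$, and Goldstine's theorem
gives a net $(f_\alpha)$ in $B$ with $\eta(f_\alpha)\to\varphi(\eta)$ for
every $\eta\in V^{**}$. Taking $\eta\in V$ shows that $f_\alpha\to f$
weak$^*$, so that eventually $f_\alpha\in W$. Taking $\eta=\xi$ gives
$\lim|\xi(f_\alpha)|\ge\|s\|\ge d(\xi,V)$.
\end{proof}

\begin{Prop}\label{baire}
Let $S$ be an operator on a subspace $Z$ of an L-embedded space $V$. Assume
that every bounded sequence $(z_n)$ in $Z$ with $\|Sz_n\|\to0$ has a weak
cluster point. Then for each $\epsilon>0$ there is $m\in\mathbb N$ such that
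$$d(\xi,V)\le\epsilon\|\xi\|+m\|S^{**}\xi\|\qquad(\xi\in Z^{**}).$$
\end{Prop}

\begin{proof}
The space $N=\mathcal N(S)$ is reflexive by the Eberlein--\v Smulian
theorem. Let $B$ be the compact space of Lemma \ref{open}, and put
$$F_m=\{f\in B:\ f|_Z\in\epsilon B_{Z^*}+mS^*(B_{Z^*})\}.$$
Since $\epsilon B_{Z^*}+mS^*(B_{Z^*})$ is weak$^*$-compact, $F_m$ is closed.

These sets cover $B$. Indeed, if $f\in B$ lies in none of them, the
separation theorem gives unit vectors $z_m\in Z$ with
$$\epsilon+m\|Sz_m\|<|f(z_m)|\le1\qquad(m\in\mathbb N).$$
Then $\|Sz_m\|\to0$, so $(z_m)$ has a weak cluster point $z$. We get
$z\in N$ and $|f(z)|\ge\epsilon$, although $f$ vanishes on $N$.

By Baire's theorem some $F_m$ contains a non-empty open subset of $B$. For
$f\in F_m$ and $\xi\in Z^{**}$ we have
$|\xi(f)|\le\epsilon\|\xi\|+m\|S^{**}\xi\|$, and Lemma \ref{open} finishes
the proof.
\end{proof}

\begin{Prop}\label{approx}
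Let $T$ be an operator on a non-reflexive space $X$ whose dual embeds
isometrically in an L-embedded space $V$. Then there are
$\lambda\in\mathbb C$ and a sequence $(x_n^*)$ in $B_{X^*}$, with no weak
cluster point, such that $\|(\lambda-T^*)x_n^*\|\to0$. In particular
\begin{equation}\label{null}
\lim_{n\to\infty}x_n^*(y)=0\qquad
\text{for all }y\in\overline{\mathcal R(\lambda-T)}.
\end{equation}
\end{Prop}

\begin{proof}
Put $Z=X^*\subset V$ and $X^\perp=\{\xi\in Z^{**}:\xi|_X=0\}$. We first
check that
\begin{equation}\label{far}
\|\xi\|\le4\,d(\xi,V)\qquad(\xi\in X^\perp).
\end{equation}
Let $v\in V$. For $z\in Z$, restriction to $X$ gives $\|z\|\le\|\xi-z\|$, so
$\|\xi\|\le2\|\xi-z\|$. Hence $\|\xi\|\le2\|\xi-v\|+2d(v,Z)$. By the
Hahn--Banach theorem $d(v,Z)=d(v,Z^{\perp\perp})\le\|\xi-v\|$, and
(\ref{far}) follows.

The space $X^\perp$ is invariant under $T^{***}$, and it is non-zero because
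$X$ is not reflexive. Let $\lambda$ be a boundary point of the spectrum of
$T^{***}|_{X^\perp}$, and let $S=\lambda-T^*$. Then $S^{**}$ is not bounded
below on $X^\perp$. If the required sequence did not exist, Proposition
\ref{baire} with $\epsilon=\frac18$, together with (\ref{far}), would give
$\|\xi\|\le8m\|S^{**}\xi\|$ for all $\xi\in X^\perp$. This is a
contradiction.
\end{proof}

We now turn to von Neumann algebras, for which we quote two results.

\smallskip
{\it Pfitzner's theorem} (\cite{P} Theorem 1). Let $A$ be a $C^*$-algebra
and let $K\subset A^*$ be bounded but not relatively weakly compact. Then
there are $\delta>0$ and self-adjoint elements $a_k\in B_A$, with $a_ja_k=0$
for $j\ne k$, such that $\sup_{\phi\in K}|\phi(a_k)|>\delta$ for all
$k\in\mathbb N$.

\smallskip
{\it Rosenthal's lemma} (\cite{R}; see also \cite{D} Chapter VII). Let
$(\mu_k)$ be a bounded sequence in $\ell_\infty^*$, regarded as finitely
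additive measures on $\mathbb N$, and let $\epsilon>0$. Then there is an
infinite set $M\subset\mathbb N$ with $|\mu_k|(M\setminus\{k\})<\epsilon$
for all $k\in M$.

\begin{Thm}[Berm\'udez--Kalton]\label{vN}
Let $T$ be an operator on a non-reflexive quotient $X$ of a von Neumann
algebra $A$. Then, for some $\lambda\in\mathbb C$, the space $\ell_\infty$
embeds isomorphically in $X/\overline{\mathcal R(\lambda-T)}$ and
$\ell_\infty^*$ embeds isomorphically in $\mathcal N(\lambda-T^*)$. In
particular $\lambda\in\sigma_p(T^*)$.
\end{Thm}

\begin{proof}
Let $Q:A\to X$ be the quotient map. Then $Q^*$ embeds $X^*$ isometrically in
the L-embedded space $A^*$. Take $\lambda$ and $(x_n^*)$ from Proposition
\ref{approx}, and put $Y=\overline{\mathcal R(\lambda-T)}$. The set
$\{Q^*x_n^*\}$ is not relatively weakly compact. So there are $\delta$ and
$(a_k)$ as in Pfitzner's theorem, and indices $n_k$, with
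$|x_{n_k}^*(Qa_k)|>\delta$.

The $a_k$ have orthogonal supports, so we may define a contraction
$J:\ell_\infty\to X$ by
$$Jt=Q\Big(\sum_{k=1}^\infty t_ka_k\Big),$$
the series converging in the strong operator topology. The sequence
$Qa_k=Je_k$ is weakly null, which forces $n_k\to\infty$. Put
$\mu_k=J^*x_{n_k}^*$, so that $|\mu_k(e_k)|>\delta$, and take $M$ from
Rosenthal's lemma with $\epsilon=\delta/2$. If $t$ is supported on $M$, then
$$|x_{n_k}^*(Jt)|=|\mu_k(t)|\ge\delta|t_k|-\frac\delta2\|t\|
\qquad(k\in M).$$

Split $M$ into infinitely many infinite sets. Let $E$ consist of those
$t\in\ell_\infty$ which vanish off $M$ and are constant on each of these
sets. Then $E$ is isometric to $\ell_\infty$, and
$\limsup_{k\in M}|t_k|=\|t\|$ for $t\in E$. By (\ref{null}), for $t\in E$
and $y\in Y$,
$$\|Jt-y\|\ge\limsup_{k\in M}|x_{n_k}^*(Jt)|\ge\frac\delta2\|t\|.$$
Thus $t\mapsto Jt+Y$ embeds $E$ in $X/Y$. The image is complemented, since
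$\ell_\infty$ is injective, and therefore $\ell_\infty^*$ embeds in
$(X/Y)^*=\mathcal N(\lambda-T^*)$.
\end{proof}

This completes the proof of the main theorem. The version for Grothendieck
spaces also follows from Proposition \ref{approx}, by means of one more
lemma.

\begin{Lem}\label{subseq}
Let $X$ be a Banach space and let $(x_n^*)$ be a bounded sequence in $X^*$
whose weak$^*$-cluster points all lie in a reflexive subspace $N$ of $X^*$.
Then $(x_n^*)$ has a weak$^*$-convergent subsequence.
\end{Lem}

\begin{proof}
Let $M_0=\mathbb N$. Given an infinite set $M_{k-1}$ and functionals $y_j^*$
for $j<k$, put
$$C_k=\{x\in B_X: y_j^*(x)=0\text{ for }j<k\},\qquad
\delta_k=\sup_{x\in C_k}\ \limsup_{n\in M_{k-1}}|x_n^*(x)|.$$
Choose $x_k\in C_k$ and an infinite $M_k\subset M_{k-1}$ with
$|x_n^*(x_k)|\ge\delta_k/2$ for $n\in M_k$. Let $y_k^*\in N$ be a
weak$^*$-cluster point of $(x_n^*)_{n\in M_k}$.

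By reflexivity $(y_j^*)$ has a weak cluster point $y^*$, which lies in its
closed linear span $G$. Since $|y_j^*(x_k)|\ge\delta_k/2$ for $j\ge k$, we
have $|y^*(x_k)|\ge\delta_k/2$. Since $y_j^*(x_k)=0$ for $j<k$ and
$y^*\in G$, we have $y^*(x_k)\to0$. Hence $\delta_k\to0$.

Take an infinite set $M$ with $M\setminus M_k$ finite for all $k$. Any
weak$^*$-cluster point of $(x_n^*)_{n\in M}$ is bounded by $\delta_k$ on
$C_k$, so by the Hahn--Banach theorem it is within $\delta_k$ of the span of
$\{y_j^*:j<k\}$. It therefore belongs to $G$. As $G$ is separable, some
countable subset of $X$ separates its points. A subsequence of
$(x_n^*)_{n\in M}$ which converges on this countable set has only one
weak$^*$-cluster point, and so converges weak$^*$.
\end{proof}

\begin{Thm}[Berm\'udez--Kalton]\label{Groth}
Let $T$ be an operator on a non-reflexive Grothendieck space $X$ whose dual
embeds isometrically in an L-embedded space. Then, for some
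$\lambda\in\mathbb C$, the space $X/\overline{\mathcal R(\lambda-T)}$ is
neither reflexive nor separable. In particular $\lambda\in\sigma_p(T^*)$.
\end{Thm}

\begin{proof}
Take $\lambda$ and $(x_n^*)$ from Proposition \ref{approx}, and put
$Y=\overline{\mathcal R(\lambda-T)}$. By (\ref{null}) every weak$^*$-cluster
point of $(x_n^*)$ lies in $Y^\perp=(X/Y)^*$. By the Grothendieck property
no subsequence of $(x_n^*)$ converges weak$^*$. Lemma \ref{subseq} now shows
that $X/Y$ is not reflexive. Nor is it separable, for otherwise
$B_{Y^\perp}$ would be weak$^*$-sequentially compact, hence weakly
sequentially compact, and $Y^\perp$ would be reflexive.
\end{proof}

\section{Application to topologically transitive operators}

For completeness we recall how the dynamical consequence is obtained in
\cite{BK}. An operator $T$ on $X$ is {\it topologically transitive} if,
whenever $U$ and $U'$ are non-empty open sets, $T^n(U)$ meets $U'$ for some
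$n\ge1$.

\begin{Thm}[\cite{BK} Theorem 3.4]
No operator on a non-reflexive quotient of a von Neumann algebra is
topologically transitive.
\end{Thm}

\begin{proof}
Given $T$, Theorem \ref{vN} provides $\lambda$ and $x^*\ne0$ with
$T^*x^*=\lambda x^*$. The open sets $\{x:|x^*(x)|<1\}$ and
$\{x:|x^*(x)|>1\}$ are non-empty and disjoint. The first is invariant under
$T$ if $|\lambda|\le1$, and the second if $|\lambda|\ge1$.
\end{proof}

We end with a remark on Pfitzner's theorem, the one deep result that our
proof shares with \cite{BK}. Some input of this kind cannot be avoided.
Already for $T=0$, Theorem \ref{vN} shows that $c_0$ is not a quotient of a
von Neumann algebra $A$. Since $A^*$ is weakly sequentially complete, a
criterion of R\"abiger (see \cite{GK}) then shows that $A$ is a Grothendieck
space, and this is one of the principal results of \cite{P}.

\end{document}
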